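\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bs}{\backslash}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
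\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hecke operators and non-vanishing]{Hecke operators for $\GL(n)$ and simultaneous non-vanishing of central $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge3$, and let $\Pi$ and $\pi$ be cuspidal representations of $\PGL(n+1)$ and $\PGL(n-1)$ whose finite components are unramified and tempered. We give a short proof of the theorem of Jana and Nunes which evaluates the average of $L(1/2,\Pi\otimes\wt\sigma)L(1/2,\sigma\otimes\wt\pi)$ over cuspidal representations $\sigma$ of $\PGL(n)$ of large level and yields simultaneous non-vanishing. The proof rests on a Sobolev inequality and the spectral gap of the classical Hecke operators. It uses no Eisenstein series and no trace formula, and it works over every number field.
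\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation: simultaneous non-vanishing}

Fix cuspidal representations $\Pi$ of $\GL(n+1)$ and $\pi$ of $\GL(n-1)$. One expects infinitely many cuspidal representations $\sigma$ of $\PGL(n)$ to satisfy
$$L(1/2,\Pi\otimes\wt\sigma)\,L(1/2,\sigma\otimes\wt\pi)\ne0.$$
Under local hypotheses on $\Pi$ and $\pi$, Jana and Nunes proved this for all $n\ge3$ by evaluating a weighted average of the product in the level aspect \cite[Theorem 2, Corollary 3]{JN}. Our purpose is to give a simpler proof of their theorem.

\subsection{The approach through reciprocity}

For $n=2$, Blomer and Khan \cite{BK} found an identity between two such averages, and Nunes \cite{Nun} explained it by expanding one period along two copies of $\GL(2)$ in $\GL(3)$. Miao \cite{Miao} and Jana--Nunes \cite[Theorem 1]{JN} extended the identity to all $n$.

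In \cite{JN} the asymptotic formula is deduced from this identity. The original average is purely cuspidal, but the dual one runs over the whole generic spectrum. That route therefore needs Langlands' spectral decomposition, the harmonic weights of Eisenstein series, a regularized zeta integral, and a meromorphic continuation which produces a residue term. The estimates then use the Whittaker--Plancherel formula, uniform bounds for zeta integrals, the convexity bound, and a weighted Weyl law. We need none of these. In particular, we neither use nor reprove the reciprocity formula.

\subsection{Main results}

Let $F$ be a number field of discriminant $\Delta_F$, let $\p_0\nmid\Delta_F$ be a prime, and let $\tau$ be a supercuspidal representation of $\GL_n(F_{\p_0})$ with trivial central character. Let $t(\tau)$ be the number of unramified characters $\chi$ with $\tau\otimes\chi\cong\tau$, and put
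$$c_\tau:=\frac{n}{t(\tau)}\,\varepsilon_{\p_0}(1,\tau\otimes\wt\tau).$$
Write $\fc(\sigma)$ for the prime-to-$\p_0$ part of the conductor of $\sigma$. Let $\mc F(\q)$ be the set of cuspidal representations $\sigma$ of $\PGL(n)$ over $F$ with $\sigma_{\p_0}\cong\tau$ and $\fc(\sigma)\mid\q$. For such $\sigma$ put
$$M_\q(\sigma):=\frac{L(1/2,\Pi\otimes\wt\sigma)L(1/2,\sigma\otimes\wt\pi)}{L(1,\sigma,\Ad)}H_\q(\sigma)h_\infty(\sigma).$$
The $L$-functions are the finite parts. The weights $H_\q$ and $h_\infty$ are those of \cite{JN}, and we define them in \S\ref{sec:vectors}.

\begin{thm}\label{main}
Let $n\ge3$. Let $\Pi$ and $\pi$ be cuspidal representations of $\GL(n+1)$ and $\GL(n-1)$ over $F$ with trivial central characters, unramified and tempered at all finite places. For every integral ideal $\q$ coprime to $\p_0\Delta_F$ and all $X,\epsilon>0$,
\begin{multline*}
\sum_{\substack{\sigma\in\mc F(\q)\\ N(\fc(\sigma))\ge X}}M_\q(\sigma)
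=\frac{\mc D_\infty}{c_\tau}\,\frac{L^{\p_0}(1,\Pi\otimes\wt\pi)L^{\p_0}(n/2,\wt\Pi)}{L^{\p_0}(1+n/2,\wt\pi)}\\
+O\bigl(N(\q)^{-1/2+\epsilon}+X^{n-1/2}N(\q)^{-n/2+\epsilon}\bigr).
\end{multline*}
The sum converges absolutely, and the implied constant is independent of $\q$ and $X$. The constant $\mc D_\infty$ depends only on $F$, $n$ and the archimedean test vectors. These can be chosen so that $\mc D_\infty\neq0$.
\end{thm}

For totally real $F$ and $X=N(\q)^{1/2-\delta}$ this is \cite[Theorem 2]{JN}, with error $O(N(\q)^{-\eta})$ for any $\eta<1/4$.

\begin{cor}\label{nonvanishing}
Let $\delta>0$. If $N(\q)$ is large enough, there is $\sigma\in\mc F(\q)$ with $N(\fc(\sigma))\ge N(\q)^{n/(2n-1)-\delta}$ and $L(1/2,\Pi\otimes\wt\sigma)L(1/2,\sigma\otimes\wt\pi)\ne0$.
\end{cor}

This contains \cite[Corollary 3]{JN}, where the exponent is $1/2-\delta$.

\begin{rmk}
In \cite[\S6.2.3]{JN} the representation $\tau$ is normalized so that $t(\tau)=n$. Then $c_\tau$ is the epsilon factor displayed in their theorem. We allow any $\tau$.
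\end{rmk}

\subsection{Sketch of the proof: Hermite normal form}

The sum over all of $\mc F(\q)$ is a period $\mc P(\q)$ over $\GL(n-1)$. After exchanging two coordinates, $\mc P(\q)$ becomes the period of a \emph{fixed} function $\Xi$ on $\PGL(n)$, averaged over unipotent matrices with denominator $\q$. These matrices also occur in the Hermite normal form of the Hecke operator $T_\fa$. It follows that the period of $T_\fa\Xi$ is
$$\sum_{\fb\fd=\fa}\frac{\lambda(\fb)}{N(\fb)^{n/2}}\,\mc P(\fd),\qquad\text{where }\sum_\fb\frac{\lambda(\fb)}{N(\fb)^s}=L(s,\wt\pi).$$
By the spectral gap, $T_\fa\Xi$ is small in $L^2$. A Sobolev inequality then shows that its period comes from two constant terms. One gives the main term and the other is trivially small. M\"obius inversion now evaluates $\mc P(\q)$.

The same Sobolev inequality bounds $\sum_\sigma|M_\fb(\sigma)|$. Together with a local comparison of $H_\q$ and $H_\fb$, this removes the representations of small conductor $\fb$.

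\subsection{Related work}

The period, the test vectors, the exchange of coordinates and the unfolding of the main term come from \cite{JN} and its predecessor \cite{Nun}. The unipotent averaging is due to Booker, Krishnamurthy and Lee \cite{BKL}. Estimating periods through Sobolev norms and a spectral gap is the method of Venkatesh \cite{Ven} and Michel--Venkatesh \cite{MV}. The use of the local unitary dual to bound Hecke operators follows Clozel, Oh and Ullmo \cite{COU}. Subtracting a constant term at each end of an integral goes back to Hecke. The degree bound in Lemma \ref{ell1} is the argument of \cite{JPSS81}; see also \cite{Ree}.

Other moments in higher rank are studied in \cite{Yang,JN2,DJN}. We know of no proof of the present asymptotic formula apart from that in \cite{JN}.

\subsection{Structure of the paper}

Sections \ref{sec:notation}--\ref{sec:global} recall standard facts and prove the Sobolev inequality. We choose the vectors in \S\ref{sec:vectors} and write the moment as a period in \S\ref{sec:setup}. The weights are compared in \S\ref{sec:weight}. The period is evaluated in \S\ref{sec:degenerate} and \S\ref{sec:hecke}, and \S\ref{sec:proofs} combines the results.

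\section{General Notations}\label{sec:notation}

Throughout, $r:=n-1$. Let $\fo$ and $\A$ be the integers and adeles of $F$. The ideals $\fa,\fb,\fd,\q$ are integral and coprime to $\p_0\Delta_F$. Implied constants may depend on $F,n,\Pi,\pi,\tau,\epsilon$ and the archimedean vectors, and $\epsilon$ may vary between occurrences. The letters $\kappa,\kappa_0,\kappa_1,\dots$ denote positive constants depending only on $F$ and $n$.

Let $G_m=\GL(m)$, with centre $Z_m$, upper unipotent subgroup $N_m$, and Borel modular character $\delta_m$. We embed $G_m$ in $G_{m+1}$ by $g\mapsto\diag(g,1)$ and restrict functions without changing notation. Put $[G_m]=G_m(F)\bs G_m(\A)$ and $\mc X=Z_n(\A)\bs[G_n]$. We use product Haar measures which give volume one to $G_m(\fo_v)$ and $N_m(\fo_v)$. For a vector $x$ of length $r$ let
$$u(x)=\begin{pmatrix}I_r&x\\&1\end{pmatrix},\qquad u^-(x)=\begin{pmatrix}I_r&\\x&1\end{pmatrix},\qquad \check u(x)=\begin{pmatrix}I_r&&x\\&1&\\&&1\end{pmatrix}.$$
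The first two families form subgroups $U$ and $U^-$ of $G_n$. The constant terms of a function $\xi$ along them, for the probability measures, are $\xi_U$ and $\xi_{U^-}$.

Whittaker models are taken for the standard character $\psi$ of $F\bs\A$. At $v\mid\Delta_F$ we identify them, as in \cite{JN}, with the models for an unramified character, through left translation by $\diag(y^{m-1},\dots,y,1)$ for a suitable $y$. All central characters are trivial, so this only multiplies the local integrals below by factors of the form $\kappa\kappa_0^s$.

\section{Local Preliminaries}

In this section we work at one place, with irreducible generic unitary representations of trivial central character.

\subsection{Whittaker models and zeta integrals}

For Whittaker functions $V$ on $G_{m+1}$ and $W$ on $G_m$, put
$$\Psi(s,V,\ol W)=\int_{N_m\bs G_m}V(g)\ol{W(g)}|\det g|^{s-1/2}\dd g,\qquad \Psi(V,\ol W)=\Psi(1/2,V,\ol W).$$
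This is an entire multiple of the local $L$-factor, and it converges absolutely at $s=1/2$ if one of the representations is tempered \cite{JPSS83,Jac09}. By the theory of the Kirillov model, each element of $C_c^\infty(N_m\bs G_m,\psi)$ is the restriction of a unique $V$ in a given representation \cite{Cog,Jac10}. On a representation $\sigma$ of $G_n$ we use the invariant inner product $\langle W,W'\rangle_0=\int_{N_r\bs G_r}W\ol{W'}$, normalized by
$$\langle\,,\rangle=\frac{\zeta_v(n)}{L_v(1,\sigma\otimes\wt\sigma)}\langle\,,\rangle_0\quad(v<\infty),\qquad \langle\,,\rangle=\langle\,,\rangle_0\quad(v\mid\infty).$$

\subsection{Newvectors}

Let the place be finite, with prime $\p$, uniformizer $\varpi$ and $p=N(\p)$. For $\mu\in\Z^m$ write $\varpi^\mu=\diag(\varpi^{\mu_i})$ and $|\mu|=\sum\mu_i$. Let $s_\mu$ be the Schur function if $\mu$ is non-increasing, and zero otherwise. Let $K_0(\p^e)\subset G_m(\fo_v)$ consist of the matrices with last row $(0,\dots,0,*)$ modulo $\p^e$.

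Let $\sigma$ be a representation of $G_m$ with conductor exponent $c$. It has no non-zero $K_0(\p^e)$-fixed vector for $e<c$. For $e=c$ the fixed vectors are the multiples of a vector $W_\sigma$ with $W_\sigma(1)=1$ \cite{JPSS81}. Write $L_v(s,\sigma)=\prod_{j\le m}(1-\gamma_jp^{-s})^{-1}$, where some $\gamma_j$ is zero if $c>0$. Then \cite{Shi,Miy}
\begin{equation}\label{shintani}
W_\sigma(\varpi^\mu)=\delta_m^{1/2}(\varpi^\mu)s_\mu(\gamma)\qquad(\mu_m=0).
\end{equation}
Cauchy's identity $\sum_\mu s_\mu(x)s_\mu(y)=\prod_{i,j}(1-x_iy_j)^{-1}$, a sum over partitions, gives
\begin{equation}\label{testvector}
\Psi(s,W_\sigma,\ol{W_{\sigma'}})=L_v(s,\sigma\otimes\wt{\sigma'})\qquad\text{for unramified $\sigma'$ on $G_{m-1}$}.
\end{equation}
For $m=n$ and $c=0$ it also gives $\|W_\sigma\|=1$.

If $\sigma$ is a component of a cuspidal representation of $G_n$, the bounds towards the Ramanujan conjecture \cite{LRS,MS} give, uniformly in $v$ and $\sigma$,
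\begin{equation}\label{lrs}
|\gamma_j|\le p^{\theta},\qquad L_v(1,\sigma\otimes\wt\sigma)\asymp1,\qquad\text{where }\theta=\tfrac12-\tfrac1{n^2+1}.
\end{equation}
We write $\alpha$ and $\beta$ for the Satake parameters of $\Pi_v$ and $\wt\pi_v$. The entries of each have modulus one and product one.

\section{Global Preliminaries}\label{sec:global}

\subsection{Rankin--Selberg theory}

We refer to \cite{Cog,JS,Jac09} for the following facts. A smooth cusp form $\Phi$ on $G_{m+1}$ has the expansion
\begin{equation}\label{fourier}
\Phi(g)=\sum_{\gamma\in N_m(F)\bs G_m(F)}W_\Phi(\gamma g).
\end{equation}
For factorizable vectors $\Phi$ and $\varphi$ in cuspidal representations $\Sigma$ of $G_{m+1}$ and $\sigma$ of $G_m$,
\begin{equation}\label{RS}
\int_{[G_m]}\Phi\ol\varphi=\kappa\, L(s,\Sigma\otimes\wt\sigma)\prod_{v<\infty}\frac{\Psi(s,W_{\Phi,v},\ol{W_{\varphi,v}})}{L_v(s,\Sigma\otimes\wt\sigma)}\prod_{v\mid\infty}\Psi(s,W_{\Phi,v},\ol{W_{\varphi,v}})\Big|_{s=1/2}.
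\end{equation}
For $m=n$ and factorizable $\varphi,\varphi'\in\sigma$ we have, with another constant $\kappa$,
\begin{equation}\label{petersson}
\langle\varphi,\varphi'\rangle_{L^2(\mc X)}=\kappa\,L(1,\sigma,\Ad)\prod_v\langle W_{\varphi,v},W_{\varphi',v}\rangle.
\end{equation}

\subsection{Heights}

For $g\in G_m(\A)$ let
$$\hgt_m(g)=\sup_{0\ne x\in F^m}|\det g|^{1/m}/\|xg\|,$$
where $\|\cdot\|$ is the product of the usual local norms. By reduction theory, $\hgt_m\gg1$, and on a Siegel set with $|\det|=1$ the height and the matrix norm are bounded by powers of each other. Cusp forms with trivial central character, and their derivatives, are $O_A(\hgt_m^{-A})$ for every $A>0$ \cite[\S I.2]{MW}.

Put $Y=|\det g|$. The vectors $(x,0)$ and $(0,1)$ show that $\hgt_{m+1}(g)$ is at least $\hgt_m(g)Y^{-1/(m(m+1))}$ and at least $Y^{1/(m+1)}$. Hence, for some $C=C(m)$,
\begin{equation}\label{height}
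\hgt_{m+1}(g)^C\gg\hgt_m(g)\,(Y+Y^{-1}).
\end{equation}

\subsection{Sobolev norms and periods}

Fix a smooth cusp form $\phi\in\pi$ and put
$$\ell(\xi)=\int_{[G_r]}\xi(h)\ol{\phi(h)}\dd h.$$
We write $\ell_{>t}$ and $\ell_{<t}$ for the integrals over $|\det h|>t$ and $|\det h|<t$.

For smooth $\xi$ on $\mc X$ let $S_k(\xi)^2=\sum_D\|D\xi\|_{L^2(\mc X)}^2$, where $D$ runs over the monomials of degree at most $k$ in a basis of the Lie algebra of $G_n(F_\infty)$. Fix a non-zero ideal $\fm\subset\fo$; later it will be a large power of $\p_0$. We say that $\xi$ has \emph{level} $\fb$ if all $S_k(\xi)$ are finite and $\xi$ is right invariant under
$$J(\fb)=\{g\in K_0(\fm\fb):g\equiv1\bmod\fm\}\subset\prod_{v<\infty}G_n(\fo_v).$$
Note that $\vol J(\fb)\gg N(\fb)^{-r-\epsilon}$.

\begin{prop}\label{sobolev}
There is $k$, depending only on $F$ and $n$, such that every $\xi$ of level $\fb$ satisfies
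$$\int_{[G_r]}\bigl|\xi-\mathbf 1_{|\det|>1}\,\xi_U-\mathbf 1_{|\det|<N(\fb)^{-r}}\,\xi_{U^-}\bigr|\,|\phi|\ll N(\fb)^{r/2+\epsilon}S_k(\xi).$$
In particular, $\ell(\xi)\ll N(\fb)^{r/2+\epsilon}S_k(\xi)$ if $\xi$ is cuspidal.
\end{prop}

\begin{proof}
Put $B=N(\fb)$ and $d=[F:\Q]$. For real $y>0$ let $a=yI_r\in G_r(F_\infty)$ and $t=|\det a|=y^{rd}$. We claim that, for some $k_0$ and all $g$ in a fixed compact subset of $G_n(F_\infty)$,
\begin{equation}\label{pointwise}
|\xi(ag)|^2\ll B^{r+\epsilon}\bigl(1+t+(B^rt)^{-1}\bigr)S_{k_0}(\xi)^2.
\end{equation}
Let $\omega$ be a compact neighbourhood of that subset. The Euclidean Sobolev inequality bounds the left side by a constant times
$$(\vol J(\fb))^{-1}\sum_D\int_{\omega\times J(\fb)}|D\xi(ag')|^2\dd g'.$$
The map $g'\mapsto ag'$ sends $\omega\times J(\fb)$ into the part of $[G_n]$ where $|\det|\asymp t$. Over that part, $|D\xi|^2$ has integral $O(\|D\xi\|^2)$. The size of a fibre is at most the number of $\gamma\in G_n(F)\cap J(\fb)$ with $a^{-1}\gamma a\in\omega\omega^{-1}$. Such a $\gamma$ has entries in $\fo$. Its diagonal blocks, of sizes $r$ and $1$, are bounded. Its upper right block is $O(y)$, and its lower left block is $O(1/y)$ and lies in $\fb^r$.

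An ideal $\fb$ has $O(1+R^d/B)$ elements with all conjugates at most $R$, because distinct elements are at distance $\gg B^{1/d}$. So there are $O\bigl((1+y^d)^r(1+y^{-d}/B)^r\bigr)$ matrices $\gamma$, and \eqref{pointwise} follows.

Next, suppose a smooth periodic function has a fundamental domain of diameter $\rho$. It differs from its mean by $O(\rho^j)$ times the supremum of its derivatives of order $j$. This follows by iterating the mean value theorem, since derivatives have mean zero. We apply this to two functions of $x\in F_\infty^r$, whose means are identified by strong approximation.
\begin{itemize}
\item For $t>1$ take $\xi(au(x))$. It has periods $y^{-1}\fm^r$ and mean $\xi_U(a)$. Here $\rho\ll t^{-1/(rd)}$.
\item For $t<B^{-r}$ take $\xi(au^-(x))$. It has periods $y(\fm\fb)^r$ and mean $\xi_{U^-}(a)$. By Minkowski's theorem, $\fm\fb$ contains a non-zero element with all conjugates $O(B^{1/d})$. Hence $\rho\ll(B^rt)^{1/(rd)}$.
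\end{itemize}
In both cases $\rho\ll1$, so \eqref{pointwise} bounds the derivatives. Let $\xi^\flat$ be the difference in the statement. Taking $j=2rd$ and $k=k_0+j$, and using \eqref{pointwise} directly for $B^{-r}\le t\le1$, we get
$$\xi^\flat(a)\ll B^{r/2+\epsilon}\min(1,t^{-1},B^rt)\,S_k(\xi).$$

Finally, $[G_r]$ is covered by the points $ah$ with $h$ in a Siegel set on which $|\det|=1$. The finite part of $h$ stays in a compact set. Thus $\xi(\cdot\,h)$ has level $\fb$ once $\fm$ is replaced by a fixed multiple, and $S_k(\xi(\cdot\,h))\ll\hgt_r(h)^{O(1)}S_k(\xi)$. Apply the last display to $\xi(\cdot\,h)$ and integrate. The $h$-integral converges by the decay of $\phi$, and the integral against $\dd t/t$ is $O(\log2B)$.
\end{proof}

\section{Choice of the Vectors and the Local Factors}\label{sec:vectors}

\subsection{The vectors}

Choose factorizable $\phi\in\pi$ and $\Phi\in\Pi$ as follows. At every finite place $W_{\phi,v}=W_{\pi_v}$, and $W_{\Phi,v}=W_{\Pi_v}$ unless $v=\p_0$. At $\p_0$ we prescribe
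$$W_{\Phi,\p_0}(g)=W_\tau(g)\,\mathbf 1_{\|e_ng\|=1}\qquad(g\in G_n),$$
where $e_ng$ is the last row of $g$. This is possible because $W_\tau$ has compact support modulo $Z_nN_n$. At $v\mid\infty$ we allow any smooth $W_{\phi,v}\ne0$, and any $W_{\Phi,v}$ whose restriction to $G_n$ lies in $C_c^\infty(N_n\bs G_n,\psi)$. This includes the archimedean vectors of \cite[\S6.2.4]{JN}.

Let $\Phi_\fb$ be the average of $\Phi(\cdot\,\check u(x))$ over $x\in\prod_{v\mid\fb}(\fb^{-1}\fo_v)^r$. If $\p^f$ exactly divides $\fb$, the component of $\Phi_\fb$ at $\p$ restricts to $G_n$ as
\begin{equation}\label{Wf}
W^{(f)}(g)=W_{\Pi_\p}(g)\,\mathbf 1_{g_{n,1},\dots,g_{n,r}\in\p^f}.
\end{equation}
This function is right $K_0(\p^f)$-invariant, since $e_ng$ is integral on the support of $W_{\Pi_\p}$.

\subsection{The local factors}

Let $V_v\in\sigma_v$ be the smooth vector satisfying
$$\langle V_v,W\rangle=\Psi(W_{\Phi_\fb,v},\ol W)\qquad\text{for all }W\in\sigma_v.$$
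With $W$ running over an orthonormal basis of $\sigma_v$, put
\begin{gather*}
h_v(\sigma)=\Psi(V_v,\ol{W_{\phi,v}})=\sum_W\Psi(W_{\Phi_\fb,v},\ol W)\,\Psi(W,\ol{W_{\phi,v}}),\\
H_\fb(\sigma)=\prod_{v\mid\fb}\frac{h_v(\sigma)}{L_v(1/2,\Pi\otimes\wt\sigma)L_v(1/2,\sigma\otimes\wt\pi)},\qquad h_\infty(\sigma)=\prod_{v\mid\infty}h_v(\sigma).
\end{gather*}

If $\pi$ is not tempered at some $v\mid\infty$, then $\Psi(s,V_v,\ol{W_{\phi,v}})$ might have a pole at $1/2$, cancelled by a trivial zero of $L(s,\sigma\otimes\wt\pi)$. In that event $M_\fb(\sigma)$ is read as a limit, as in \eqref{RS}. Lemma \ref{arch} gives vectors for which this never happens.

\section{Global Set-up}\label{sec:setup}

For a smooth vector $\Phi'\in\Pi$ and $g\in G_n(\A)$ put
$$\mc A\Phi'(g)=\int_{[G_1]}\Phi'(\diag(zg,1))\dd^\times z,\qquad\text{and let}\quad\mc P(\fb)=\ell(\mc A\Phi_\fb).$$

\begin{prop}\label{moment}
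We have
$$\mc P(\fb)=\kappa_1c_\tau\sum_{\sigma\in\mc F(\fb)}M_\fb(\sigma)\qquad\text{and}\qquad\sum_{\sigma\in\mc F(\fb)}|M_\fb(\sigma)|\ll N(\fb)^{r/2+\epsilon}.$$
\end{prop}

\begin{lemma}\label{decay}
The function $\mc A\Phi'$ and its derivatives decay rapidly on $\mc X$. Moreover, $S_k(\mc A\Phi_\fb)\ll_k N(\fb)^\epsilon$.
\end{lemma}

\begin{proof}
The translations which define $\Phi_\fb$ change $\hgt_{n+1}$ by a factor of at most $N(\fb)$. By \eqref{height}, each derivative of $\Phi_\fb$ at $g\in G_n(\A)$ is therefore
$$\ll_A N(\fb)^{CA}\hgt_n(g)^{-A}\bigl(|\det g|+|\det g|^{-1}\bigr)^{-A}$$
for every $A>0$. The same holds for $\Phi'$ with $\fb=\fo$. Integrate over the centre, taking $A$ large for the first claim and small for the second.
\end{proof}

This bound and \eqref{height} for $m=r$ also show that the double integral defining $\mc P(\fb)$ converges absolutely.

\begin{lemma}\label{supercuspidal}
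If $\sigma_{\p_0}\cong\tau$, then $h_{\p_0}(\sigma)=c_\tau$.
\end{lemma}

\begin{proof}
We work at $\p_0$. By Schur's lemma, $\Psi(W_\Phi,\ol W)=\int_{Z_nN_n\bs G_n}W_\tau\ol W=c\langle W_\tau,W\rangle$ for some constant $c$. So $V=cW_\tau$, and \eqref{testvector} gives $h_{\p_0}(\sigma)=cL_v(1/2,\tau\otimes\wt\pi)=c$. To find $c$, write the $G_n\times G_n$ zeta integral as
$$\int_{N_n\bs G_n}|W_\tau(g)|^2\mathbf 1_{\fo_v^n}(e_ng)|\det g|^s\dd g=\zeta_v(ns)I(s),\qquad I(s)=\int_{Z_nN_n\bs G_n}|W_\tau(g)|^2\frac{|\det g|^s}{\|e_ng\|^{ns}}\dd g.$$
The function $I$ is entire, $I(0)=c\|W_\tau\|^2$, and the Iwasawa decomposition gives $I(1)=\langle W_\tau,W_\tau\rangle_0$. Define $\wt I$ likewise from $W_\tau(w_ng^{-\mathsf T})$, where $w_n$ is the long Weyl element. Then $\wt I(0)=I(0)$. By \cite[\S2.7, \S8.1]{JPSS83} we have $L_v(s,\tau\otimes\wt\tau)=\zeta_v(t(\tau)s)$ and the functional equation
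$$\frac{\zeta_v(n(1-s))}{\zeta_v(t(\tau)(1-s))}\,\wt I(1-s)=\varepsilon_{\p_0}(s,\tau\otimes\wt\tau)\frac{\zeta_v(ns)}{L_v(s,\tau\otimes\wt\tau)}\,I(s).$$
Letting $s\to1$ gives $\frac{t(\tau)}nI(0)=\varepsilon_{\p_0}(1,\tau\otimes\wt\tau)\|W_\tau\|^2$, that is, $c=c_\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moment}]
Let $\xi=\mc A\Phi_\fb$. By \eqref{fourier} and \eqref{Wf} it is invariant under $K_0(\fb\p_0^{c(\tau)})$, where $c(\tau)$ is the conductor exponent. Thus it has level $\fb$.

We first show that $\xi$ is cuspidal. Let the component of $\Phi_\fb$ at $\p_0$ vary over $w\in C_c^\infty(N_n\bs G_n,\psi)$. The map $w\mapsto\mc A\Phi_\fb$ is $G_n(F_{\p_0})$-equivariant and invariant under the centre. It therefore factors through $w\mapsto\int_{Z_n}w(z\,\cdot)\dd^\times z$, which sends our vector to $W_\tau$. Hence $\xi$ generates a quotient of $\tau$ under $G_n(F_{\p_0})$. The proper Jacquet modules of $\tau$ vanish, and so do the constant terms of $\xi$.

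Consequently $\xi=\sum_{\sigma\in\mc F(\fb)}\xi^\sigma$, where $\xi^\sigma$ is the orthogonal projection to $\sigma$. The projections commute with derivatives, so this sum is orthogonal and convergent for $S_k$. Proposition \ref{sobolev} gives $\mc P(\fb)=\sum\ell(\xi^\sigma)$. Now apply that proposition to finite sums $\sum e_\sigma\xi^\sigma$, where $|e_\sigma|=1$ and $e_\sigma\ell(\xi^\sigma)\ge0$. With Lemma \ref{decay} we obtain
$$\sum_\sigma|\ell(\xi^\sigma)|\ll N(\fb)^{r/2+\epsilon}S_k(\xi)\ll N(\fb)^{r/2+\epsilon}.$$

It remains to compute $\ell(\xi^\sigma)$. For $\varphi\in\sigma$ we have $\langle\xi,\varphi\rangle=\int_{[G_n]}\Phi_\fb\ol\varphi$. Comparing \eqref{RS} and \eqref{petersson}, we see that $\xi^\sigma$ has Whittaker function
$$\kappa\,\frac{L(1/2,\Pi\otimes\wt\sigma)}{L(1,\sigma,\Ad)}\prod_{v<\infty}\frac{V_v}{L_v(1/2,\Pi\otimes\wt\sigma)}\prod_{v\mid\infty}V_v.$$
Apply \eqref{RS} again, to $\xi^\sigma$ and $\phi$. Each finite $v\nmid\fb\p_0$ contributes $1$, by \eqref{testvector}. At $\p_0$ both $L$-factors are $1$ and Lemma \ref{supercuspidal} applies. Therefore $\ell(\xi^\sigma)=\kappa_1c_\tau M_\fb(\sigma)$.
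\end{proof}

\section{Local Weight Function}\label{sec:weight}

\begin{prop}\label{compare}
If $\sigma\in\mc F(\q)$ and $\fb=\fc(\sigma)$, then
$$|H_\q(\sigma)|\ll N(\q)^\epsilon\bigl(N(\fb)/N(\q)\bigr)^{n/2}|H_\fb(\sigma)|.$$
\end{prop}

We work at a prime $\p\mid\q$, whose exponents in $\q$ and $\fb$ are $f$ and $c$. Implied constants do not depend on $\p$, $f$ or $\sigma$. For a $K_0(\p^f)$-invariant $W\in\sigma_\p$ and $\mu\in\Z^r$, put
$$a_W(\mu)=\delta_r^{-1/2}(\varpi^\mu)W(\varpi^\mu).$$
This vanishes unless $\mu$ is a partition. By \eqref{lrs}, $\sum|a_W(\mu)|^2=\langle W,W\rangle_0\asymp\|W\|^2$.

\begin{lemma}\label{ell1}
For each $A\ge0$ we have $\sum_\mu(1+|\mu|)^A|a_W(\mu)|\ll_A(1+f)^{A+r/2}\|W\|$.
\end{lemma}

\begin{proof}
In variables $x=(x_1,\dots,x_r)$ define power series
$$Z(x)=\sum_\mu a_W(\mu)s_\mu(x),\qquad E(x)=\prod_{i,j}(1-\gamma_jp^{-1/2}x_i),\qquad Q=EZ.$$
By \eqref{shintani}, $Z(p^{1/2-s}x)$ is the zeta integral of $W$ against the spherical Whittaker function with parameters $x$. The corresponding $L$-factor is $E(p^{1/2-s}x)^{-1}$. Define $\wt Q$ in the same way from $\wt W(g)=W(w_ng^{-\mathsf T})$ and $\wt\sigma_\p$. Comparing powers of $p^{-s}$ in the local functional equation \cite[\S2.7]{JPSS83} gives
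$$\wt Q(x^{-1})=\varepsilon(1/2,\sigma_\p)^r(x_1\cdots x_r)^c\,Q(x).$$
As $\wt W$ is invariant under $u(y)$ whenever $y$ has entries in $\p^f$, we have $\wt W(\varpi^\mu)=0$ for $\mu_r<-f$. So $(x_1\cdots x_r)^f\wt Q(x)$ is a power series. It follows that $Q$ is a polynomial of degree at most $f$ in each variable.

Let $\Delta=\prod_{i<j}(x_i-x_j)$. Since $\Delta s_\mu=\det(x_j^{\mu_i+r-i})$, the coefficients of $\Delta Z$ are the numbers $\pm a_W(\mu)$, each occurring $r!$ times. The polynomial $E$ has bounded degree and coefficients. Hence the coefficients of $\Delta Q=E\cdot\Delta Z$ have $\ell^2$-norm $O(\|W\|)$.

Consider the submultiplicative norm $|\sum b_\nu x^\nu|_A=\sum(1+|\nu|)^A|b_\nu|$. The degree bound and Cauchy--Schwarz give $|\Delta Q|_A\ll(1+f)^{A+r/2}\|W\|$. By \eqref{lrs}, $|E^{-1}|_A\ll1$. The lemma follows from $\Delta Z=E^{-1}\cdot\Delta Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
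Let $P_e$ be the orthogonal projection onto the $K_0(\p^e)$-fixed vectors. Use Iwasawa coordinates $g=\varpi^l\diag(\varpi^\mu,1)k$. For $l\ge0$ the condition in \eqref{Wf} says that $k\in K_0(\p^e)$, where $e=\max(f-l,0)$. Thus \eqref{shintani} gives
\begin{equation}\label{iwasawa}
\Psi(W^{(f)},\ol W)=\sum_{l\ge0}p^{-nl/2}\vol K_0(\p^e)\sum_\mu s_{(\mu,0,-l)}(\alpha)\,\ol{a_{P_eW}(\mu)}.
\end{equation}
Here $\vol K_0(\p^e)\asymp p^{-re}$, and $P_e=0$ for $e<c$. By Weyl's dimension formula, the Schur function is bounded by a polynomial in $|\mu|$ and $l$. We apply Lemma \ref{ell1}. Since $r\ge n/2$, the largest power of $p$ occurs at $l=f-c$, and so
$$\|V_\p\|\ll(1+f)^{O(1)}p^{-n(f-c)/2-rc}.$$
The vector $V_\p$ is $K_0(\p^f)$-invariant, and $h_\p(\sigma)=\sum_\mu a_{V_\p}(\mu)s_\mu(\beta)$. By Lemma \ref{ell1} again, $h_\p(\sigma)$ obeys a bound of the same shape. So does the $\p$-factor of $H_\q(\sigma)$, because both $L$-factors are $\asymp1$ by \eqref{lrs}.

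We claim that the $\p$-factor of $H_\fb(\sigma)$ is $\gg p^{-rc}$. If $c=0$ it is $1$. If $c>0$, take $f=c$ in \eqref{iwasawa}, so that only $l=0$ contributes. At most $r$ of the $\gamma_j$ are non-zero. Hence \eqref{shintani} and Cauchy's identity give, as in \cite{BKL},
$$\Psi(W^{(c)},\ol{W_{\sigma_\p}})=\vol K_0(\p^c)\,L_\p(1/2,\Pi\otimes\wt\sigma).$$
By \eqref{testvector} the factor is therefore $\vol K_0(\p^c)/\|W_{\sigma_\p}\|^2$. Finally, $\|W_{\sigma_\p}\|^2\asymp\sum_\mu p^{-|\mu|}|s_{(\mu,0)}(\gamma)|^2\ll1$ by \eqref{lrs}, which proves the claim.

Multiply over $\p\mid\q$ and use the divisor bound.
\end{proof}

\section{The Degenerate Term}\label{sec:degenerate}

Let $w^*\in G_{n+1}(F)$ exchange the last two coordinates, and put $\Xi=\mc A(\Phi(\cdot\,w^*))$. This function has level $\fo$, and it is $G_n(\fo_v)$-invariant for all finite $v\ne\p_0$. Since $\Phi$ is invariant under the centre and left invariant under $w^*$,
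\begin{equation}\label{swap}
\Xi(hu(x))=\int_{[G_1]}\Phi(\diag(h,z,1)\check u(x))\dd^\times z\qquad(h\in G_r(\A)).
\end{equation}
Let $\Xi_\fd$ be the average of $\Xi(\cdot\,u(x))$ over $x\in\prod_{v\mid\fd}(\fd^{-1}\fo_v)^r$. Substituting $h\mapsto z^{-1}h$ in the definition of $\mc P$ gives
\begin{equation}\label{dualperiod}
\mc P(\fd)=\ell(\Xi_\fd).
\end{equation}
The main term will come from replacing $\Xi_\fd$ by $\Xi_U$. Define
$$\Omega_v(s)=\int_{N_r\bs G_r}\int_{F_v^\times}W_{\Phi,v}(\diag(h,z,1))\,\ol{W_{\phi,v}(h)}\,|\det h|^s\dd^\times z\dd h.$$

\begin{prop}\label{degenerate}
For all $t>0$ we have $\ell_{>t}(\Xi_U)=\mc D+O(t^{1/4})$, where
$$\mc D=\kappa_2\prod_{v\mid\infty}\Omega_v(0)\cdot\frac{L^{\p_0}(1,\Pi\otimes\wt\pi)L^{\p_0}(n/2,\wt\Pi)}{L^{\p_0}(1+n/2,\wt\pi)}.$$
\end{prop}

\begin{lemma}\label{euler}
We have $\Omega_{\p_0}(s)=1$. At the other finite places, for large $\Re(s)$,
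$$\Omega_v(s)=\frac{L_v(1+s,\Pi\otimes\wt\pi)L_v(n/2+rs,\wt\Pi)}{L_v(1+n/2+ns,\wt\pi)}.$$
\end{lemma}

\begin{proof}
At $\p_0$ the variable $z$ must be a unit, and \eqref{testvector} applies. Elsewhere put $x=p^{-1-s}$ and $y=p^{-n/2-rs}$. By \eqref{shintani},
$$\Omega_v(s)=\sum_\mu\sum_{l\ge0}s_{(\mu,0,-l)}(\alpha)s_\mu(\beta)x^{|\mu|}y^l.$$
Here $\mu$, and $\nu$ below, are partitions with at most $r$ parts. Write $\mu\prec\nu$ if $\nu_1\ge\mu_1\ge\dots\ge\nu_r\ge\mu_r$, and abbreviate $s_{(j,0,\dots,0)}$ to $s_j$. Pieri's rule and its contragredient give
$$s_\mu(\beta)s_i(\beta)=\sum_{\substack{\nu\succ\mu\\|\nu|-|\mu|=i}}s_\nu(\beta),\qquad
s_{(\nu,0,0)}(\alpha)s_j(\alpha^{-1})=\sum_{\substack{\mu\prec\nu,\ l\ge0\\|\nu|-|\mu|+l=j}}s_{(\mu,0,-l)}(\alpha).$$
Use the second identity and then the first. The numerator in the statement becomes
$$\sum_{\nu,j}s_{(\nu,0,0)}(\alpha)s_j(\alpha^{-1})s_\nu(\beta)x^{|\nu|}y^j=\sum_{\mu,l,i}s_{(\mu,0,-l)}(\alpha)s_\mu(\beta)s_i(\beta)x^{|\mu|+i}y^{l+i}.$$
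This is $\Omega_v(s)\sum_is_i(\beta)(xy)^i$, and the last sum is the denominator.
\end{proof}

\begin{proof}[Proof of Proposition \ref{degenerate}]
Let $c(t)$ be the integral of $\Xi_U\ol\phi$ over $|\det h|=t$, so that $\ell_{>t}(\Xi_U)=\int_t^\infty c(y)\dd y/y$. The function $c$ is continuous. Let $D(s)=\int_0^\infty c(t)t^s\dd t/t$.

Insert \eqref{fourier} in \eqref{swap}. Taking the constant term retains exactly the $\gamma$ with last row $(0,\dots,0,*)$. They are represented by $\diag(\gamma',b)$ with $\gamma'\in N_r(F)\bs G_r(F)$ and $b\in F^\times$. Unfolding gives
$$D(s)=\kappa_2\kappa_0^s\prod_v\Omega_v(s)$$
for large $\Re(s)$. Absolute convergence follows from \eqref{shintani}, the boundedness of $\phi$, and the compact supports at $\p_0$ and $\infty$.

For $v\mid\infty$, $\Omega_v$ is the Mellin transform of a smooth compactly supported function. It is therefore entire and decays rapidly in vertical strips. The functions $L(s,\Pi\otimes\wt\pi)$ and $L(s,\wt\Pi)$ are entire and of polynomial growth in vertical strips \cite{Cog,GS}. The Euler product $L^{\p_0}(1+n/2+ns,\wt\pi)^{-1}$ is holomorphic and bounded for $\Re(s)\ge-1/4$. By Lemma \ref{euler}, we may shift the contour in the Mellin inversion formula to $\Re(s)=-1/4$. This gives $c(t)\ll t^{1/4}$.

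Thus the integral defining $D(s)$ converges for $\Re(s)>-1/4$, and $\ell_{>t}(\Xi_U)=D(0)-\int_0^tc(y)\dd y/y=\mc D+O(t^{1/4})$.
\end{proof}

\section{The Period and Hecke Operators}\label{sec:hecke}

\begin{prop}\label{asymptotic}
We have $\mc P(\q)=\mc D+O(N(\q)^{-1/2+\epsilon})$.
\end{prop}

Given $\fa$, let $\fo_\fa=\prod_{v\mid\fa}\fo_v$. For $\fb\mid\fa$ let $\mc M_m(\fb)$ be the set of $m\times m$ matrices over $\fo_\fa$ whose determinant generates $\fb\fo_\fa$. Its characteristic function acts on a spherical vector of a representation $\sigma$ by $N(\fb)^{(m-1)/2}\lambda_\sigma(\fb)$, where $\lambda_\sigma(\fb)$ is the Dirichlet coefficient of $L(s,\sigma)$ \cite{Tam}. For $G_n(\fo_\fa)$-invariant $\xi$ put
$$T_\fa\xi(g)=N(\fa)^{-r}\sum_{\gamma\in G_n(\fo_\fa)\bs\mc M_n(\fa)}\xi(g\gamma^{-1}).$$
Write $\lambda=\lambda_{\wt\pi}$. By temperedness, $\lambda(\fb)$ and its Dirichlet inverse are $O(N(\fb)^\epsilon)$.

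\begin{lemma}\label{gap}
We have $S_k(T_\fa\Xi)\ll_k N(\fa)^{-1/2+\epsilon}$.
\end{lemma}

\begin{proof}
Let $L^2_0\subset L^2(\mc X)$ be the orthogonal complement of the characters $\chi\circ\det$. The inner product $\langle\Xi,\chi\circ\det\rangle$ is the value at $s=0$ of the entire function
$$\int_{[G_n]}\Phi(gw^*)\,\ol\chi(\det g)|\det g|^s\dd g.$$
For large $\Re(s)$ this unfolds by \eqref{fourier}, and it vanishes because $\psi$ has integral zero over $N_n(F)\bs N_n(\A)$. Hence $\Xi$ and its derivatives lie in $L_0^2$. As $T_\fa$ commutes with derivatives, it suffices to bound its norm on $L^2_0$.

By strong approximation, $L^2_0$ has no non-zero $\SL_n(F_\p)$-fixed vector. It is therefore a direct integral of infinite-dimensional irreducible unitary representations $\sigma$ of $G_n(F_\p)$. By \cite{Tad}, a spherical unitary representation is induced from unramified unitary characters $\chi\circ\det$ of groups $G_m$, and from pairs $(\chi\circ\det)|\det|^{\pm a}$ on $G_m\times G_m$ with $0<a<1/2$. In the first case $m\le n-1$, since $\sigma$ is not a character. In the second case $m\le n-2$, since $2m\le n$ and $n\ge3$. So the Satake parameters of $\sigma$ and $\wt\sigma$ have modulus at most $p^{(n-2)/2}$.

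The eigenvalue $p^{-jr/2}\lambda_{\wt\sigma}(\p^j)$ of $T_{\p^j}$ is thus at most $(j+1)^np^{-j/2}$ in modulus. Multiply over the primes dividing $\fa$.
\end{proof}

\begin{lemma}\label{hermite}
With sums over $\fb\fd=\fa$, and $t=N(\fb)/N(\fd)^r$ in each term,
\begin{align*}
\ell(T_\fa\Xi)&=\sum\lambda(\fb)N(\fb)^{-n/2}\,\mc P(\fd),\\
\ell_{>1}\bigl((T_\fa\Xi)_U\bigr)&=\sum\lambda(\fb)N(\fb)^{-n/2}\,\ell_{>t}(\Xi_U),\\
\ell_{<1}\bigl((T_\fa\Xi)_{U^-}\bigr)&=\sum\lambda(\fb)N(\fb)^{1-n/2}N(\fd)^{-r}\,\ell_{<t}(\Xi_{U^-}).
\end{align*}
\end{lemma}

\begin{proof}
For each factorization $\fa=\fb\fd$, fix a generator $d$ of $\fd\fo_\fa$ and let $b$ run over $G_r(\fo_\fa)\bs\mc M_r(\fb)$. Row reduction gives two systems of representatives $\gamma$:
$$\begin{pmatrix}b&x\\&d\end{pmatrix}=u(x/d)\diag(b,d),\qquad\qquad\begin{pmatrix}b&\\x&d\end{pmatrix}=\diag(b,d)u^-(x/d).$$
In the first, $x$ runs over the $N(\fd)^r$ classes modulo $d$. In the second, $x$ runs over the $N(\fb)$ classes modulo the rows of $b$. Modulo the centre, $\diag(b,d)^{-1}$ is the element $db^{-1}$ of $G_r$, and $G_r$ normalizes $U$ and $U^-$. Using the first system twice and then the second, we find for $h\in G_r(\A)$ that
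\begin{align*}
T_\fa\Xi(h)&=\sum_{\fb\fd=\fa}N(\fb)^{-r}\sum_b\Xi_\fd(hdb^{-1}),\\
(T_\fa\Xi)_U(h)&=\sum_{\fb\fd=\fa}N(\fb)^{-r}\sum_b\Xi_U(hdb^{-1}),\\
(T_\fa\Xi)_{U^-}(h)&=\sum_{\fb\fd=\fa}N(\fa)^{-r}N(\fb)\sum_b\Xi_{U^-}(hdb^{-1}).
\end{align*}
Each inner sum is an integral over $b\in\mc M_r(\fb)$. Integrate against $\ol\phi$ and take $hdb^{-1}$ as the new variable, noting that $|\det(db^{-1})|=t$. This replaces $\ol{\phi(h)}$ by
$$\int_{\mc M_r(\fb)}\ol{\phi(hb)}\dd b=N(\fb)^{r-n/2}\lambda(\fb)\ol{\phi(h)}.$$
Together with \eqref{dualperiod}, this proves the identities. All the integrals converge absolutely, by rapid decay and Proposition \ref{sobolev}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{asymptotic}]
The function $T_\fa\Xi$ has level $\fo$. Proposition \ref{sobolev} and Lemma \ref{gap} give
$$\ell(T_\fa\Xi)=\ell_{>1}\bigl((T_\fa\Xi)_U\bigr)+\ell_{<1}\bigl((T_\fa\Xi)_{U^-}\bigr)+O(N(\fa)^{-1/2+\epsilon}).$$
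Also $\ell_{<t}(\Xi_{U^-})\ll\log(2+t)$, because $\Xi$ is bounded and $\ell_{<1}(\Xi_{U^-})$ converges absolutely. Inserting Lemma \ref{hermite} and Proposition \ref{degenerate}, we obtain
$$\sum_{\fb\fd=\fa}\frac{\lambda(\fb)}{N(\fb)^{n/2}}\bigl(\mc P(\fd)-\mc D\bigr)\ll N(\fa)^{-1/2+\epsilon}+N(\fa)^\epsilon\sum_{\fb\fd=\fa}\left(\frac{N(\fb)^{1/4-n/2}}{N(\fd)^{r/4}}+\frac{N(\fb)^{1-n/2}}{N(\fd)^r}\right).$$
Since $n\ge3$, the right side is $O(N(\fa)^{-1/2+\epsilon})$. This holds for every $\fa\mid\q$. Convolving with the Dirichlet inverse of $\lambda(\fb)N(\fb)^{-n/2}$ gives
\[
\mc P(\q)-\mc D\ll\sum_{\fa\fb=\q}N(\fb)^{-n/2+\epsilon}N(\fa)^{-1/2+\epsilon}\ll N(\q)^{-1/2+\epsilon}.\qedhere
\]
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{main}}

Propositions \ref{moment} and \ref{asymptotic} give
$$\sum_{\sigma\in\mc F(\q)}M_\q(\sigma)=\frac{\mc D}{\kappa_1c_\tau}+O(N(\q)^{-1/2+\epsilon}).$$
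This is the stated main term, with $\mc D_\infty=\kappa_1^{-1}\kappa_2\prod_{v\mid\infty}\Omega_v(0)$. By Propositions \ref{compare} and \ref{moment}, the terms with $N(\fc(\sigma))<X$ contribute
$$\ll N(\q)^{-n/2+\epsilon}\sum_{\substack{\fb\mid\q\\N(\fb)<X}}N(\fb)^{n/2}\sum_{\sigma\in\mc F(\fb)}|M_\fb(\sigma)|\ll X^{n-1/2}N(\q)^{-n/2+\epsilon}.$$
Finally, for $v\mid\infty$ we may take $W_{\Phi,v}(\diag(h,z,1))$ to be $W_{\phi,v}(h)$ times a non-negative bump function on $(N_r\bs G_r)\times F_v^\times$, centred where $W_{\phi,v}\ne0$. Then $\Omega_v(0)>0$, so $\mc D_\infty\ne0$.\qed

\subsection{Proof of Corollary \ref{nonvanishing}}

We need vectors for which $h_\infty(\sigma)$ is always finite. This is automatic when $\pi$ is tempered at infinity. The following lemma, which plays no part in Theorem \ref{main}, covers the general case.

\begin{lemma}\label{arch}
For $v\mid\infty$ one can choose $W_{\Phi,v}$ so that $\Omega_v(0)\ne0$ and $h_v(\sigma)$ is finite for every cuspidal $\sigma$.
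\end{lemma}

\begin{proof}
On $\C^\times$, the Langlands parameter of a generic unitary representation is a sum of characters $z^a\ol z^{\,b}$ with $a-b\in\Z$ and $|\Re(a+b)|<1$. Let $a_i$ and $a'_j$ be the exponents of $z$ for $\sigma_v$ and $\pi_v$. A character $z^a\ol z^{\,b}$ in the parameter of $\sigma_v\otimes\wt\pi_v$ has $\Re(a+b)>-2$, and it contributes at worst the poles of $\Gamma(s+\max(a,b))$. A pole at $s=1/2$ thus forces $a=b=-1/2$, and hence the vanishing of
$$P(\sigma_v)=\prod_{i,j}(a_i-a'_j+1/2).$$
By Harish-Chandra's isomorphism, $P(\sigma_v)$ is the eigenvalue of a central element $\mathfrak z$ of the enveloping algebra. Take $W_{\Phi,v}|_{G_n}=\mathfrak zw$ with $w\in C_c^\infty(N_n\bs G_n,\psi)$. Integration by parts shows that $V_v=0$ whenever $P(\sigma_v)=0$. So $h_v(\sigma)$ is always finite.

Now choose a tempered $\sigma_0$ with trivial central character and $P(\sigma_0)\ne0$, and choose $W\in\sigma_0$ with $\Psi(W,\ol{W_{\phi,v}})\ne0$. Let $\chi$ be the indicator function of a large compact subset of $Z_nN_n\bs G_n$, convolved with a fixed bump function of mass one. Choose $w$ with $\int_{Z_n}w(z\,\cdot)\dd^\times z=\chi W$. Then
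$$\Omega_v(0)=\int_{N_r\bs G_r}\mathfrak z(\chi W)\,\ol{W_{\phi,v}}.$$
The derivatives of $\chi$ are bounded independently of the compact set. As that set grows, dominated convergence gives $\Omega_v(0)\to P(\sigma_0)\Psi(W,\ol{W_{\phi,v}})\ne0$.
\end{proof}

Use these vectors in Theorem \ref{main}, with $X=N(\q)^{n/(2n-1)-\delta}$. The error term tends to zero. The main term is non-zero: Shahidi \cite{Sha} proved that $L(1,\Pi\otimes\wt\pi)\ne0$, and the other two Euler products converge absolutely because $n/2>1$. For large $N(\q)$, some $\sigma$ in the sum therefore has $M_\q(\sigma)\neq0$. Its weights are finite, so both central values are non-zero.\qed

\end{document}
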